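# A short proof of the well-posedness of mixed Robin problems on manifolds with bounded geometry

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ammann, Große and Nistor proved that the mixed Dirichlet–Robin problem for a system satisfying the strong Legendre condition is well posed in Sobolev spaces on a manifold with boundary, bounded geometry and finite width. We give a short, complete proof. The Poincaré inequality follows by shrinking each coordinate chart towards a point. One integration by parts turns the first-order boundary operator into an interior term, after which regularity is a direct induction with difference quotients. We do not use Rellich's theorem, compactness of families of operators, Shapiro–Lopatinski theory, or any quoted elliptic estimate.

## 1. The theorem

Let $(M,g)$ be an $m$-dimensional Riemannian manifold with boundary and bounded geometry. Let $E\to M$ be a Hermitian bundle with a metric connection whose curvature is bounded together with all its covariant derivatives. Let
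$$\partial M=\partial_DM\sqcup\partial_NM\sqcup\partial_RM$$
be a partition into open and closed, possibly empty, subsets. Put
$$\Gamma=\partial M\setminus\partial_DM,\qquad S=\partial_DM\cup\partial_RM,\qquad V=\{u\in H^1(M;E):u|_{\partial_DM}=0\}.$$
We write $\|\cdot\|_j$ for the $H^j$ norm, $\langle\cdot,\cdot\rangle$ for pointwise inner products, and $(\cdot,\cdot)_M$, $(\cdot,\cdot)_\Gamma$ for $L^2$ products. Compact supports are allowed to meet the boundary.

Let $a$ be a sesquilinear form on $T^*M\otimes E$, regarded as an endomorphism. Let $Q,Q_1$ be first-order differential operators on $E$, and let $b$ be a first-order differential operator on $E|_\Gamma$. For smooth compactly supported $u,v$ set
$$B(u,v)=(a\nabla u,\nabla v)_M+(Qu,v)_M+(u,Q_1v)_M+(bu,v)_\Gamma .$$
Write $Q_1=\lambda\nabla+\lambda_0$ and let $\nu$ be the outer unit normal. The associated operator and conormal derivative are
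$$Pu=\nabla^*(a\nabla u+\lambda^*u)+Qu+\lambda_0^*u,\qquad \partial_\nu^Pu=(a\nabla u+\lambda^*u)(\nu).$$

**Theorem** ([1, Theorem 1.1]). *Let $\ell\ge1$ be an integer and let $\gamma,\epsilon>0$. Assume:*

1. *(Finite width.) The function $\operatorname{dist}(\cdot,S)$ is bounded on $M$.*
2. *The coefficients of $a,b,Q,Q_1$ are in $W^{\ell,\infty}$, and $\Re\langle a\zeta,\zeta\rangle\ge\gamma|\zeta|^2$ for all $\zeta\in T^*M\otimes E$.*
3. *$\Re b\ge0$, and $\Re b\ge\epsilon$ on $\partial_RM$. That is, $\Re(bv,v)_\Gamma\ge\epsilon\|v\|^2_{L^2(\partial_RM)}$ for $v\in C_c^\infty(\Gamma;E)$.*
4. *$\Re\big((Qv,v)_M+(v,Q_1v)_M\big)\ge-\delta\|v\|_1^2$ for $v\in V$, where $\delta<\min(\gamma,\epsilon)/C_P$ and $C_P$ is the geometric constant of Lemma 1.*

*Then, for every integer $1\le k\le\ell$, the map $\widetilde Pu=\big(Pu,(\partial_\nu^Pu+bu)|_\Gamma\big)$ is an isomorphism*
$$\widetilde P:H^{k+1}(M;E)\cap V\longrightarrow H^{k-1}(M;E)\oplus H^{k-1/2}(\Gamma;E).$$

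Hypothesis 4 is the smallness condition $\Re(Q+Q_1^*)\ge-\delta$ of [1], with the meaning given to it in [1, §4.1].

## 2. Earlier proofs and what is new

The only proof of the full theorem that I know is that of [1]. It combines the Lax–Milgram lemma with two substantial inputs.

**The Poincaré inequality.** Sakurai [7] proved an $L^1$ version for $S=\partial M$, and [2] treats mixed boundary conditions. Both use Riemannian comparison geometry. The proof in [1, §3] first obtains a local inequality, uniform over a weakly compact family of functionals, by contradiction from Rellich's theorem. It then refines a covering, bounds the volumes of overlaps from below, sums along chains of charts, and passes to bundles by Kato's inequality.

**Uniform regularity.** This is quoted in [1] from Große and Nistor [3, Corollary 7.5]. They reduce regularity to uniform regularity of a family of local problems, and obtain uniformity from compactness of that family. They characterize regularity by Shapiro–Lopatinski conditions, and verify these for the Robin problem through a version of Nirenberg's method with global vector fields.

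We keep the classical order of the argument (coercivity, weak solution, regularity) and replace both inputs.

- Lemma 1 proves the Poincaré inequality, directly for sections, by integrating along line segments. It needs no local Poincaré inequality and no estimate of overlaps.
- Lemma 2 moves the boundary operator into the interior, preserving both the form $B$ and its normal–normal coefficient.
- The Dirichlet, Neumann, Robin and interior estimates then become one Euclidean statement, Lemma 3. Its constants depend only on coefficient bounds and coercivity, so uniformity needs no separate argument.

Lemma 2 is what makes the direct argument work at the stated smoothness. For $k=1$, the difference quotients of the coefficients of $b$ are bounded only in $L^\infty$, which does not control a first-order form on $H^{1/2}(\Gamma)$. In the interior, an $L^\infty$ bound suffices. We therefore obtain $H^{k+1}$ regularity from $W^{k,\infty}$ coefficients, as [1] requires. The formulation in [3, Theorem 1.1] assumes $W^{k+1,\infty}$.

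The individual tools are classical. Integration along segments is the standard source of Poincaré inequalities on convex sets. Difference quotients are Nirenberg's method [6]. Writing an oblique derivative condition as a conormal one is an old device of the variational theory; see Lions [5]. The contribution here is the short proof of the full theorem that they give together.

## 3. Charts

We use bounded geometry through its standard coordinate description, due to Schick [8] and, for bundles, Große and Schneider [4]. It is summarized in [3, §2.3] and is also the starting point of the earlier proof.

There is a locally finite cover of $M$ by charts $W_i$, with orthonormal frames of $E|_{W_i}$ and a partition of unity $\chi_i\in C_c^\infty(W_i)$, such that:

- In coordinates, each $W_i$ is one of two fixed bounded convex subsets of $\mathbb R^m_+=\{x_m\ge0\}$. It is either an open ball in $\{x_m>0\}$, or a cylinder $U\times[0,s_0)$ over an open ball $U\subset\mathbb R^{m-1}$, with base $W_i\cap\partial M$.
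- The functions $g_{pq}$, $g^{pq}$, $\chi_i$ and the connection coefficients are bounded, with their derivatives of each order, uniformly in $i$.
- No point lies in more than $N_0$ charts.

Thus the Riemannian and Euclidean Sobolev norms on the charts are uniformly equivalent, and
$$\sum_i\|u\|^2_{H^j(W_i)}\le C\|u\|_j^2,\qquad \|u\|_j^2\le C\sum_i\|\chi_iu\|_j^2. \tag{1}$$
Constants $c,C>0$ never depend on the chart. The base of a cylinder is connected, so it lies in just one of the three parts of $\partial M$.

We also use the basic properties of the spaces in the statement [4], [3, §2.3]. The space $C_c^\infty(M;E)$ is dense in $H^j(M;E)$, and $C_c^\infty(M\setminus\partial_DM;E)$ is dense in $V$. For $j\ge1$, the trace $H^j(M;E)\to H^{j-1/2}(\partial M;E)$ is bounded and has a bounded right inverse.

In a chart, $\partial u=(\partial_1u,\dots,\partial_mu)$, and $(\cdot,\cdot)$ without a subscript is the Euclidean $L^2$ product. We fix $k$ with $1\le k\le\ell$.

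## 4. The Poincaré inequality

**Lemma 1.** *Under hypothesis 1 there is a constant $C_P$, depending only on $(M,g,S)$, such that*
$$\|u\|_1^2\le C_P\Big(\int_M|\nabla u|^2+\int_S|u|^2\Big),\qquad u\in C_c^\infty(M;E).$$

*Proof.* At each point some $\chi_i$ is at least $1/N_0$, and the $\chi_i$ are uniformly Lipschitz. Hence there is $r>0$ such that every open metric ball of radius $2r$ lies in a chart. Put
$$M_n=\{x:\operatorname{dist}(x,S)<nr\}.$$
Parallel transport is isometric, so $|u(x)|\le|u(y)|+\int|\nabla u|\,ds$ along any path from $y$ to $x$.

A chart that meets $S$ is a cylinder with base in $S$. Its vertical segments give
$$|u(x',x_m)|^2\le2|u(x',0)|^2+C\int_0^{s_0}|\nabla u(x',t)|^2\,dt .$$
These charts cover $M_2$. Integrating over each of them and summing, we get
$$\int_{M_2}|u|^2\le C\Big(\int_S|u|^2+\int_M|\nabla u|^2\Big). \tag{2}$$

Now let $n\ge2$, and let $W$ be a chart containing a point $z\in M_{n-1}$. By convexity, the homotheties $\phi_t(x)=z+t(x-z)$, $0<t\le1$, map $W$ into itself. Fix $\theta\in(0,1)$, independent of $W$ and $z$, so small that $\phi_\theta(W)$ lies within distance $r$ of $z$. Then $\phi_\theta(W)\subset W\cap M_n$, and
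$$|u(x)|^2\le2|u(\phi_\theta x)|^2+C\int_\theta^1|\nabla u(\phi_tx)|^2\,dt,\qquad x\in W.$$
For $t\ge\theta$ the Jacobian of $\phi_t$ is at least $\theta^m$. Integration in $x$ therefore gives
$$\int_W|u|^2\le C\Big(\int_{W\cap M_n}|u|^2+\int_W|\nabla u|^2\Big).$$
Since $\operatorname{dist}$ is a path metric, the ball of radius $2r$ about any point of $M_{n+1}$ meets $M_{n-1}$. So these charts $W$ cover $M_{n+1}$, and summing gives
$$\int_{M_{n+1}}|u|^2\le C\Big(\int_{M_n}|u|^2+\int_M|\nabla u|^2\Big). \tag{3}$$
By finite width, $M_n=M$ for some $n$. The lemma follows from (2) and finitely many applications of (3). ∎

## 5. Removing the boundary term

**Lemma 2.** *Under hypothesis 2, $B$ extends to a bounded form on $H^1(M;E)$. In each chart $W$,*
$$B(u,v)=(A\,\partial u+A_0u,\partial v)+(Lu,v) \tag{4}$$
*for all $u,v\in H^1(M;E)$ with $v$ compactly supported in $W$. Here $A=(A_{pq})_{p,q\le m}$ is a block matrix and $L$ is a first-order operator. The matrices $A$, $A_0$ and $A_{mm}^{-1}$ are bounded in $W^{k,\infty}$, and the coefficients of $L$ are bounded in $W^{k-1,\infty}$, uniformly over the charts.*

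*Proof.* First let $u,v$ be smooth and compactly supported. Written in coordinates, the three integrals over $M$ in $B$ have the form (4). With $\mu=\sqrt{\det g}$, their normal–normal coefficient satisfies
$$\Re\langle A_{mm}\xi,\xi\rangle=\mu\,\Re\langle a(dx_m\otimes\xi),dx_m\otimes\xi\rangle\ge c|\xi|^2 .$$
So $A_{mm}^{-1}$ is bounded. Differentiating the inverse shows that it is bounded in $W^{k,\infty}$.

Suppose that $W$ meets $\Gamma$, and let $\sigma(x')\,dx'$ be the boundary measure. Write
$$\beta:=\sigma b=\sum_{p=1}^{m-1}\beta_p(x')\partial_p+\beta_0(x'),$$
and let $\beta$ act on the whole cylinder, where it commutes with $\partial_m$. The fundamental theorem of calculus and a tangential integration by parts give
$$
\begin{aligned}
(bu,v)_\Gamma&=-\int_W\partial_m\langle\beta u,v\rangle\,dx=-(\beta u,\partial_mv)-(\beta\,\partial_mu,v)\\
&=-(\beta u,\partial_mv)+\sum_{p=1}^{m-1}(\beta_p\partial_mu,\partial_pv)+\Big(\Big(\sum_{p=1}^{m-1}\partial_p\beta_p-\beta_0\Big)\partial_mu,\;v\Big).
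\end{aligned}
$$
This again has the form (4). The differentiated coefficients $\partial_p\beta_p\in W^{k-1,\infty}$ enter only $L$. No term pairs $\partial_mu$ with $\partial_mv$, so $A_{mm}$ is unchanged.

For arbitrary $u,v\in C_c^\infty(M;E)$, formula (4) gives
$$|B(u,\chi_iv)|\le C\|u\|_{H^1(W_i)}\|v\|_{H^1(W_i)}.$$
Summing over $i$ with Cauchy–Schwarz and (1), we get $|B(u,v)|\le C\|u\|_1\|v\|_1$. Both $B$ and (4) now extend by density. ∎

## 6. One estimate on the half-space

In this section, norms are those of vector-valued functions on $\mathbb R^m_+$. Let $\mathcal V$ be either $H^1(\mathbb R_+^m)$ or its subspace $H^1_0$ of functions with zero trace. For $G\in L^2$ put
$$\|G\|_{-1}=\sup\{|(G,v)|:v\in\mathcal V,\ \|v\|_1\le1\}.$$
Let $W$ be the ball or the cylinder of Section 3. Functions with compact support in $W$ are extended by zero to $\mathbb R^m_+$.

**Lemma 3.** *Suppose that $A$ and $A_{mm}^{-1}$ have $W^{k,\infty}(W)$ norms at most $\Lambda$, and that*
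$$\|v\|_1^2\le\Lambda\big(|(A\partial v,\partial v)|+\|v\|_0\|v\|_1\big) \tag{5}$$
*for all $v\in\mathcal V$ with compact support in $W$. Let $0\le j\le k$, $F\in H^j$ and $G\in H^{\max(j-1,0)}$. If $w\in\mathcal V\cap H^j$ has compact support in $W$ and*
$$(A\partial w+F,\partial v)=(G,v)\qquad\text{for all }v\in\mathcal V, \tag{6}$$
*then $w\in H^{j+1}$ and*
$$\|w\|_{j+1}\le CK,\qquad K:=\|F\|_j+\|G\|_{j-1}+\|w\|_j .$$
*The constant $C$ depends only on $\Lambda$, $k$ and the dimensions.*

*Proof.* We use induction on $j$. For $j=0$, take $v=w$ in (5) and (6). Now let $j\ge1$.

*Tangential derivatives.* Fix $p<m$. Put $\tau_t\varphi(x)=\varphi(x+te_p)$ and $\Delta_t=(\tau_t-1)/t$. The operators $\Delta_t$ and $\Delta_t^*=-\Delta_{-t}$ preserve $\mathcal V$. For integers $s\ge0$ we have
$$\|\Delta_t\varphi\|_{s-1}\le\|\varphi\|_s. \tag{7}$$
For $s\ge1$ this follows from $\Delta_t\varphi=\int_0^1\tau_{\eta t}\partial_p\varphi\,d\eta$. The case $s=0$ follows from the case $s=1$ by duality.

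For small $t$, the function $\Delta_tw$ has compact support in $W$. The same integral formula bounds $\Delta_tA$ in $W^{j-1,\infty}$ near the support of $\tau_tw$, uniformly in $t$. Testing (6) with $\Delta_t^*v$ gives
$$\big(A\,\partial\Delta_tw+(\Delta_tA)\,\tau_t\partial w+\Delta_tF,\ \partial v\big)=(\Delta_tG,v).$$
This is an equation of the form (6) for $\Delta_tw$. By (7),
$$\|(\Delta_tA)\,\tau_t\partial w+\Delta_tF\|_{j-1}+\|\Delta_tG\|_{j-2}+\|\Delta_tw\|_{j-1}\le CK.$$
The induction hypothesis yields $\|\Delta_tw\|_j\le CK$. As $t\to0$, $\Delta_tw\to\partial_pw$ in distributions. Hence $\partial_pw\in H^j$ and $\|\partial_pw\|_j\le CK$ for every $p<m$.

*The normal derivative.* Consider the flux $Z=A\partial w+F$. Both $Z$ and its tangential derivatives
$$\partial_pZ=(\partial_pA)\partial w+A\,\partial(\partial_pw)+\partial_pF,\qquad p<m,$$
have $H^{j-1}$ norm at most $CK$. Equation (6) gives
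$$\partial_mZ_m=-G-\sum_{p<m}\partial_pZ_p$$
in distributions on $\{x_m>0\}$. Therefore $Z_m\in H^j$ and $\|Z_m\|_j\le CK$. Finally,
$$\partial_mw=A_{mm}^{-1}\Big(Z_m-F_m-\sum_{p<m}A_{mp}\partial_pw\Big),$$
so $\partial_mw\in H^j$ and $\|\partial_mw\|_j\le CK$. ∎

## 7. Proof of the theorem

**Boundedness.** The Leibniz rule shows that $P:H^{k+1}\to H^{k-1}$ is bounded. In each chart $W_i$ meeting $\Gamma$, extend the coefficients of $\partial_\nu^P+b$ to be independent of $x_m$. This gives a first-order operator $T_i$ with coefficients uniformly bounded in $W^{k,\infty}$. On $\Gamma$, the section $\partial_\nu^Pu+bu$ is the trace of $\sum_i\chi_iT_iu$, whose $H^k$ norm is at most $C\|u\|_{k+1}$. Hence $\widetilde P$ is bounded.

The divergence theorem and density then give Green's formula
$$B(u,v)=(Pu,v)_M+(\partial_\nu^Pu+bu,v)_\Gamma,\qquad u\in H^{k+1}(M;E),\ v\in V. \tag{8}$$

**Coercivity and injectivity.** For $v\in C_c^\infty(M\setminus\partial_DM;E)$, hypotheses 2–4 and Lemma 1 give
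$$\Re B(v,v)\ge\gamma\|\nabla v\|_0^2+\epsilon\|v\|^2_{L^2(\partial_RM)}-\delta\|v\|_1^2\ge\Big(\frac{\min(\gamma,\epsilon)}{C_P}-\delta\Big)\|v\|_1^2. \tag{9}$$
By Lemma 2 and density, (9) holds on $V$. Together, (8) and (9) show that $\widetilde P$ is injective.

**A weak solution.** Let $f\in H^{k-1}(M;E)$ and $h\in H^{k-1/2}(\Gamma;E)$. Choose $\tilde h\in H^k(M;E)$ with trace $h$ on $\Gamma$ and $\|\tilde h\|_k\le C\|h\|_{H^{k-1/2}}$. By (9) and the Lax–Milgram lemma, there is $u\in V$ with
$$B(u,v)=(f,v)_M+(h,v)_\Gamma\quad(v\in V),\qquad \|u\|_1\le C\big(\|f\|_0+\|\tilde h\|_1\big). \tag{10}$$

**Regularity.** Suppose that $u\in H^j$ for some $1\le j\le k$. Fix a chart $W=W_i$ and put $\chi=\chi_i$. Let $\mathcal V=H_0^1$ if $W$ meets $\partial_DM$, and $\mathcal V=H^1$ otherwise. Elements of $\mathcal V$ with compact support in $W$ belong to $V$. So (4) and (9) imply (5), and Lemma 3 applies with the same $\Lambda$ in every chart.

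The boundary datum moves into the interior just as $b$ did. Put $\sigma=0$ if $W$ does not meet $\Gamma$. For $v\in V$ with compact support in $W$,
$$(h,v)_\Gamma=-(\sigma\tilde h,\partial_mv)-(\sigma\partial_m\tilde h,v).$$
For such $v$, equations (4) and (10) therefore give $(A\partial u+F_0,\partial v)=(G_0,v)$, where
$$F_0=A_0u+\sigma\,e_m\otimes\tilde h,\qquad G_0=\mu f-\sigma\partial_m\tilde h-Lu.$$
Test this equation with $\chi v$, for arbitrary $v\in\mathcal V$. It follows that $w=\chi u$ satisfies (6) with
$$F=\chi F_0-A(\partial\chi\otimes u),\qquad G=\chi G_0-\sum_{p=1}^m(\partial_p\chi)\,(A\partial u+F_0)_p .$$
Here $F$ contains no derivative of $u$ or $\tilde h$, and its coefficients are bounded in $W^{k,\infty}$. The term $G$ contains at most one derivative of each, and its coefficients are bounded in $W^{k-1,\infty}$. Lemma 3 therefore gives $\chi_iu\in H^{j+1}$ and
$$\|\chi_iu\|_{j+1}\le C\big(\|u\|_{H^j(W_i)}+\|f\|_{H^{j-1}(W_i)}+\|\tilde h\|_{H^j(W_i)}\big).$$
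Square and sum over $i$. By (1), $u\in H^{j+1}(M;E)$ and
$$\|u\|_{j+1}\le C\big(\|u\|_j+\|f\|_{j-1}+\|\tilde h\|_j\big).$$
Starting from (10) and taking $j=1,\dots,k$, we obtain $u\in H^{k+1}(M;E)\cap V$ and
$$\|u\|_{k+1}\le C\big(\|f\|_{k-1}+\|h\|_{H^{k-1/2}(\Gamma)}\big). \tag{11}$$

**Surjectivity.** By (8) and (10),
$$(Pu-f,v)_M+(\partial_\nu^Pu+bu-h,v)_\Gamma=0\qquad(v\in V).$$
Sections $v$ supported in the interior give $Pu=f$. Every element of $C_c^\infty(\Gamma;E)$ is the trace of some $v\in V$, so also $\partial_\nu^Pu+bu=h$ on $\Gamma$. Thus $\widetilde P$ is bijective, and (11) bounds its inverse. ∎

**Remark.** Inequality (9) and the Lax–Milgram lemma also give the case $k=0$ of [1], namely that $u\mapsto B(u,\cdot)$ is an isomorphism $V\to V^*$. The proof needs only $W^{\ell-1,\infty}$ bounds on $\lambda_0$ and on the coefficients of $Q$, since these enter (4) only through $L$.
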